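\documentclass[11pt,journal,onecolumn]{IEEEtran}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\def\cW{\mathcal{W}}
\def\cY{\mathcal{Y}}
\def\cF{\mathcal{F}}
\def\cQ{\mathcal{Q}}
\def\cT{\mathcal{T}}
\def\E{\mathbb{E}}

\title{The Speed of Universal Polarization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Universal polar codes are constructed that come within $N^{-\rho}$ of
the compound capacity at blocklength~$N$, with error probability
$2^{-N^\pi}$ and complexity $O(N\log N)$, whenever $\pi+3\rho<1$.  The
method keeps the undecided channels in a pool of bounded size and known
total entropy, and polarizes this pool repeatedly with large kernels.

It is also shown that no pair with $\pi+3\rho>1$ is attained by a
successively decoded code whose first polarization step uses kernels of
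bounded size, even if the code need only work over the erasure channel
and the binary symmetric channel.  For such codes, universality raises
the optimal scaling exponent from~$2$ to~$3$.
\end{abstract}

\section{Introduction}

A transmitter often knows that its channel is of a certain quality
without knowing which channel it is.  Let $I(W)$ be the symmetric
capacity of a binary-input memoryless channel~$W$, and let $\cW(I)$
consist of all such channels with $I(W)\ge I$.  Every rate below~$I$ can
be achieved over all of $\cW(I)$ with a single code~\cite{BBT}.  We ask
how long such a \emph{universal} code must be if its rate is $I-\delta$
and it is to be decoded by polarization methods.  Except in
Section~\ref{sec:unknown}, the receiver knows the channel.

Ar\i kan's polar codes~\cite{Arikan} are not universal under successive
cancellation (SC) decoding~\cite{HKU}, whereas spatially coupled codes
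are universal over symmetric channels under belief
propagation~\cite{KRU}.  \c Sa\c so\u glu and Wang~\cite{SW} obtained
universal polar codes by preceding Ar\i kan's transform with a slow
stage that combines distinct channels.  For fixed~$\delta$, their codes
have complexity $O(N\log N)$ and error probability $2^{-N^\pi}$ for any
$\pi<1/2$.  Shuval and Tal~\cite{ST} extended this to channels with
memory.  The best rigorous dependence on~$\delta$ that we know of is due
to Hassani and Urbanke~\cite{HU}.  Their staircase construction has
length of order $n^2\log n/\delta$, where $n$ is a length at which polar
codes come within $\delta/2$ of capacity.  With the bound on~$n$ that
they use, this is $\delta^{-15-o(1)}$.  Since $n$ is at least of order
$\delta^{-2}$, better constituent codes cannot bring it below
$\delta^{-5}$.  For spatially coupled codes, a length of order
$\delta^{-3}$ has been predicted heuristically~\cite{MHU}.

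More is known when the code may depend on the channel.  Large kernels
then give length $\delta^{-2-\epsilon}$~\cite{PU,FHMV,GRY}.  Wang and
Duursma~\cite{WD} attain gap $N^{-\rho}$ and error probability
$\exp(-N^\pi)$ whenever $\pi+2\rho<1$, which is the limit for arbitrary
codes over channels of positive dispersion.  We determine the
corresponding region for universal polarization.

\begin{theorem}
\label{thm:main}
Let $\pi,\rho>0$ and $\pi+3\rho<1$.  For all $N\ge N_0(\pi,\rho)$ and
all $I\in(0,1)$, there is a code of length~$N$ and rate at least
$I-N^{-\rho}$ whose SC error probability is at most $2^{-N^\pi}$ over
every $W\in\cW(I)$.  Encoding and decoding take $O(N\log N)$ operations.
\end{theorem}

Thus length $\delta^{-3-\epsilon}$ suffices, and at a fixed gap $\pi$
may be taken arbitrarily close to~$1$.  One would like to replace
$3\rho$ by $2\rho$.  This is impossible for \emph{$\ell$-staged} codes,
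which are defined in Section~\ref{sec:cost}.  Informally, such a code
first polarizes the channels in groups of size at most~$\ell$, and may
then do anything that uses the bits of each group in order.  The polar
codes cited above are of this kind, and so are those of
Theorem~\ref{thm:main}.

\begin{theorem}
\label{thm:converse}
For every $I\in(0,1)$ and~$\ell$ there is a constant~$C$ with the
following property.  Consider an $\ell$-staged code of length~$N$ and
positive rate at least $I-\delta$, where $\delta\ge N^{-1/3}$.  Suppose
that its maximum likelihood error probability over the binary symmetric
channel (BSC) of capacity~$I$ is at most $1/2$.  Then its SC error
probability over the binary erasure channel (BEC) of capacity~$I$ is at
least $\exp(-C\delta^3N)$.
\end{theorem}

Taking $\delta=\max\{N^{-\rho},N^{-1/3}\}$ rules out all $\pi,\rho>0$
with $\pi+3\rho>1$.  Taking $\delta=N^{-1/3}$ shows that even a small
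constant error probability requires a gap larger than $N^{-1/3}$.

\section{Method}
\label{sec:method}

Suppose that $a$ copies each of $m$ distinct channels are combined by a
good kernel.  All of the new channels are then nearly useless or nearly
perfect, except for roughly $\sqrt{am}$ of them.  These lie in a window
whose location depends only on the total entropy.  If $m$ is somewhat
larger than~$a$, the window contains fewer than $m$ channels and the
operation can be repeated.  Each repetition divides the fraction of
undecided channels by~$a$ and multiplies the blocklength by about~$a^2$.
A further factor $1/\delta$ pays for boundary effects.

The main difficulty is that the channels outside the window retain a
little entropy or capacity, in amounts that depend on~$W$.  Unless this
residue is returned to the undecided channels, we lose track of their
total entropy.  We will return it without letting their number grow.

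Several ingredients are borrowed.  Keeping a bounded number of channel
types, and combining them by means of shifted copies, is the idea
of~\cite{SW}; shifted copies also underlie~\cite{HU}.  The narrow window
of a large random kernel is the basis of~\cite{FHMV,GRY,WD}, and BCH
kernels were introduced in~\cite{KSU}.

Logarithms are to base~$2$, and $h$ is the binary entropy function.  For
a channel with uniform input, let $p$ be the smaller of the two
posterior probabilities of the input, and put
$$
H=1-I=\E\,h(p),\qquad Z=\E\,2\sqrt{p(1-p)},\qquad T=\E\,(1-2p).
$$
From $4p(1-p)\le h(p)\le2\sqrt{p(1-p)}$ we get
\begin{equation}
\label{eqn:params}
Z^2\le H\le Z,\qquad T^2/2\le I\le T.
\end{equation}
A \emph{kernel} is an invertible binary matrix~$A$.  To \emph{feed} it
the channels $W_1,\dots,W_L$ is to send independent uniform bits $X_j$
over $W_j$ and set $U=AX$.  The channels $U_i\to Y_1^LU_1^{i-1}$ are its
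\emph{outputs}, and their entropies sum to $\sum_jH(W_j)$.  A kernel fed
with $N$ copies of~$W$ is called a \emph{transform}.  A code is obtained
from a transform by freezing some of the~$U_i$.  As in~\cite{Arikan},
frozen bits are uniform and known to both ends; any fixed values will do
if $W$ is symmetric.  The SC error probability is at most the sum of $Z$
over the data bits.

The next fact is proved in Appendix~A.  It rests on the extremality of
the BSC that is used in~\cite[Chapter~7]{Sasoglu} to show that polar
codes are universal under maximum likelihood decoding.

\begin{lemma}
\label{lem:extremal}
Let independent uniform bits $X_j$ be sent over channels $W_j$, and let
$A$ be any binary matrix.  Among all channels with given entropies
$H(W_j)$, the entropy $H(AX\mid Y)$ is smallest for BSCs and largest for
BECs.
\end{lemma}

\subsection{Combining channels}

We will design a list of channels rather than a transform.  Say that a
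transform \emph{carries} a list $K$ times if its outputs include, up to
equivalence, $K$ consecutive repetitions of the list.

A \emph{step} is specified by an integer $r\ge1$, a set of $k\ge1$
\emph{selected} positions in the list, and some kernels.  The selected
channels are replaced by the $rk$ outputs of one kernel that is fed $r$
copies of each of them.  Every other channel is replaced by the $r$
outputs of a kernel that is fed $r$ copies of that channel alone.  The
\emph{cost} of the step is~$rk$.

\begin{proposition}
\label{prop:step}
If a transform of length~$N$ carries a list $K$ times, then some
transform of length $rkN$ carries the new list, suitably ordered,
$k(K-1)$ times.
\end{proposition}

\begin{proof}
The selected positions cut the list, read cyclically, into $k$ possibly
empty runs of unselected positions.  Let $z_1<\dots<z_{kK}$ be the
indices at which selected channels occur in the $K$ repetitions.  Take
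$rk$ independent copies of the transform, arranged in $k$ teams of~$r$.
The new transform begins with the bits that precede $z_b$ in the copies
of team~$b$, for $b=1,\dots,k$.  For $v=1,\dots,k(K-1)$ it then does the
following.
\begin{itemize}
\item It applies the large kernel to the bits of index $z_{v+b-1}$ in
team~$b$, for all~$b$.  Each selected channel occurs in exactly one
team.
\item The bits strictly between $z_{v+b-1}$ and $z_{v+b}$ form a run,
and each run occurs in exactly one team.  Taking the runs in a fixed
order, it applies the small kernels, index by index, to the $r$ copies
in that team.
\end{itemize}
It ends with all remaining bits, in their original order.  Whenever a
kernel is applied, the preceding bits are equivalent to an initial
segment of each copy, and the kernel acts on the next bits of distinct
copies.  These bits therefore see independent channels of the required
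types, and each~$v$ yields the same list.
\end{proof}

A step multiplies the fraction of the transform occupied by the
repetitions by $1-1/K$, and lowers their number by at most one.  Start
with $K$ uses of~$W$ and the list $(W)$.  After $q<K$ steps whose costs
have product~$w$, the transform has length~$wK$, and the repetitions
occupy at least the fraction
\begin{equation}
\label{eqn:boundary}
\prod_{j=0}^{q-1}\Bigl(1-\frac1{K-j}\Bigr)=1-\frac qK.
\end{equation}

\subsection{Kernels}

Let $s$ be a sufficiently large integer, and put
$$
a=2^s,\qquad m=as^{10},\qquad \Delta=as^8,\qquad \eta=2^{-3s^3}.
$$
The undecided channels will be fed to the following kernel, whose
existence is proved in Appendix~B.

\begin{proposition}
\label{prop:kernel}
Let $k\le m$, and partition $\{1,\dots,k\}$ into $P_1$, $P_*$ and $P_0$
with $|P_*|\le10\Delta$.  There is a kernel of size~$ak$ with the
following property.  Let $W_1,\dots,W_k$ be any channels with
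\begin{equation}
\label{eqn:tame}
\sum_{j\in P_1}I(W_j)\le s^4,\qquad \sum_{j\in P_0}H(W_j)\le s^4,
\end{equation}
and let $S=a\sum_jH(W_j)$.  If the kernel is fed $a$ copies of each
$W_j$, then its output entropies $h_i$ satisfy
$$
\sum_{i\le S-\nu}(1-h_i)\le\beta,\qquad \sum_{i\ge S+\nu}h_i\le\beta,
$$
both for $(\nu,\beta)=(3\Delta,s^4)$ and for $(\nu,\beta)=(m/4+1,\eta)$.
\end{proposition}

The second pair makes the outputs outside the window nearly extremal.
The first pair will restore~\eqref{eqn:tame} for the outputs inside it.

For the channels that are already nearly extremal we need three simple
kernels.  Recall that the two channels $(W,V)^\pm$ produced from $W$
and~$V$ by Ar\i kan's $2\times2$ kernel satisfy
\begin{align*}
Z((W,V)^-)&\le Z(W)+Z(V),& Z((W,V)^+)&=Z(W)Z(V),\\
T((W,V)^-)&=T(W)T(V),& T((W,V)^+)&\le T(W)+T(V).
\end{align*}
The \emph{good chain} of size~$M$ is given by $U_i=X_i+\dots+X_M$.  The
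\emph{bad chain} is given by $U_i=X_i+X_{i+1}$ for $i<M$, and $U_M=X_M$.
Each is a cascade of $M-1$ kernels of size two.  If the inputs have
parameters $Z_j$ and $T_j$, then the relations above give, for $i<M$,
\begin{equation}
\label{eqn:chains}
\begin{aligned}
\text{good chain:}&& Z(\text{output }1)&\le\textstyle\sum_jZ_j,&
Z(\text{output }i+1)&\le Z_i\textstyle\sum_jZ_j,\\
\text{bad chain:}&& T(\text{output }M)&\le\textstyle\sum_jT_j,&
T(\text{output }i)&\le T_{i+1}\textstyle\sum_jT_j.
\end{aligned}
\end{equation}
The first output of the good chain and the last output of the bad chain
are called \emph{residual}.

The extended BCH codes of length~$a$ are nested, and the $j$th has
distance at least $2j+2$ and at most $1+js$ checks, for $j=0,1,\dotsc$.
Choose a kernel of size~$a$ whose initial sets of rows have null spaces
refining this chain of codes, and call it the \emph{BCH kernel}.  Its
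first row is all ones.  The null space of its first $c-1$ rows has
distance at least~$d_c$, where $d_1=1$ and $d_c=\max\{2,c/s\}$ for
$c\ge2$.  If it is fed copies of a channel with $Z\le z\le1/a$, then
\begin{equation}
\label{eqn:bch}
Z(\text{output }c)\le(az)^{d_c},\qquad\text{and}\qquad
\sum_{c=1}^a\frac1{d_c}\le1+s\ln a\le s^2.
\end{equation}
For $c=1$ the first bound follows from the relations above.  For $c\ge2$
it follows from the union--Bhattacharyya bound
$\sum_{v\ge d_c}\binom av z^v$.  By~\eqref{eqn:chains}, a bad chain of
size~$a$ obeys the same bound for~$T$, with exponent~$1$ for the
residual output and exponent~$2$ for the others.

\subsection{The recursion}

Fix~$I$.  We build the list in levels, so that it has $a^t$ positions
after level~$t$.  Each position is \emph{good}, \emph{bad}, or in the
\emph{pool}, and the pool is partitioned into $P_1$, $P_*$ and $P_0$.
Each good or bad position also has a \emph{class} $j\ge0$ and a
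\emph{score}~$x$.  None of these labels depends on~$W$.  A score is
\emph{valid} if $Z\le2^{-x}$ for a good position, or $T\le2^{-x}$ for a
bad one.  Define
$$
y_j=s^3(3/2)^j,\qquad \lambda_j=s(j+1)^4,\qquad
M_{-1}=m,\qquad M_j=2a\lambda_jM_{j-1}.
$$
When $s$ is large, we have for all $j\ge0$
\begin{equation}
\label{eqn:slack}
\log M_j\le5s(j+1)^2,\qquad s\lambda_j+s+\log M_j\le y_j/4.
\end{equation}
At level~$0$ the list is $(W)$, and its only position is in $P_*$.
Level $t\ge1$ consists of a main step followed by some cleaning steps.

\emph{Main step.}  Select the pool and take $r=a$.  Let $B$ be the
number of bad positions, and put $\sigma=a\bigl(a^{t-1}(1-I)-B\bigr)$.
Feed the pool to the kernel of Proposition~\ref{prop:kernel}, and label
its $i$th output according to the value of $i-\sigma$:
$$
\begin{array}{c|c|c|c|c}
(-\infty,-m/3]&(-m/3,-4\Delta]&(-4\Delta,4\Delta)&[4\Delta,m/3)&[m/3,\infty)\\
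\hline
\text{bad}&P_1&P_*&P_0&\text{good}
\end{array}
$$
The new good and bad positions get class~$0$ and score~$s^3$.  At
level~$1$ the proposition holds vacuously for every kernel, and we use
the BCH kernel.

In the same step, feed each old good position to the BCH kernel and each
old bad position to a bad chain.  Its outputs remain good or bad,
respectively.  If the position had class~$j$ and score~$x$, then an
output with exponent~$d$ gets score $d(x-s)$.  The one output with $d=1$
stays in class~$j$, and the others move to class~$j+1$.

\emph{Cleaning steps.}  Take, in increasing order, each $j$ such that
$\lambda_j$ divides~$t$.  Select the good positions of class~$j$, if
there are any, and feed them to a good chain with $r=1$.  The residual
output moves to class~$j-1$ with score $3y_j/4$, or to $P_*$ if $j=0$.
Each other output is associated by~\eqref{eqn:chains} with a distinct
input.  It gets that input's score plus $3y_j/4$, and moves to
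class~$j+1$.  Then treat the bad positions of class~$j$ in the same way,
using a bad chain.

\begin{proposition}
\label{prop:invariant}
Let $I(W)=I$.  The following hold after level~$t$.
\begin{itemize}
\item[(i)] The pool is nonempty, has at most $m$ positions, and
satisfies $|P_*|\le10\Delta$ and~\eqref{eqn:tame}.
\item[(ii)] All scores are valid.  The total entropy of the good
positions and the total capacity of the bad positions are each at
most~$1$.
\item[(iii)] The sum $\Phi_t$ of $1/x$ over the good positions is at
most $am(2s^2)^t$.
\item[(iv)] At most $2t$ steps have been taken, and the product of their
costs is at most $(2^{17}am)^t$.
\end{itemize}
\end{proposition}

\begin{proof}
We begin with the counts, treating good and bad positions separately.
A main step leaves at most $2m/3+1$ positions in the pool, of which at
most $8\Delta+1$ are in~$P_*$.  The cleaning steps add at most two
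positions, both to~$P_*$.  This gives the upper bounds on the sizes
in~(i).

Class~$j$ is emptied once every $\lambda_j$ levels.  Suppose that class
$j-1$ never has more than $M_{j-1}$ members.  Then in one level class~$j$
gains at most $(a-1)M_{j-1}$ members in the main step, at most $M_{j-1}$
from cleaning class $j-1$, and at most one from cleaning class $j+1$.
Class~$0$ gains at most $aM_{-1}+1$.  By induction on~$j$, class~$j$
never has more than $\lambda_j(aM_{j-1}+1)\le M_j$ members.

We claim that positions always enter class~$j$ with score at least
$y_j$.  As long as this is so, the members of class~$j$ have score at
least $y_j-s\lambda_j$, and~\eqref{eqn:slack} gives
\begin{equation}
\label{eqn:mass}
\sum_{\text{class }j}2^{-x}\le2^{-3y_j/4}.
\end{equation}
A position promoted from class~$j$ then has score at least
$2(y_j-s\lambda_j-s)\ge y_{j+1}$ in a main step, and at least
$3y_j/4+3y_j/4=y_{j+1}$ in a cleaning step.  A demoted position has
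score $3y_j/4\ge y_{j-1}$.  The claim follows by induction on the number
of steps.

We now prove the rest of (i) and~(ii) by induction on~$t$.  Before the
main step, the list has total entropy $a^{t-1}(1-I)$.  By~(ii), the
entropy of the pool is within~$1$ of $a^{t-1}(1-I)-B$.  The quantity~$S$
of Proposition~\ref{prop:kernel} thus satisfies $|S-\sigma|\le a$.  In
particular, the new pool is nonempty.  Since $4\Delta\ge3\Delta+a$, the
first pair in that proposition gives~\eqref{eqn:tame} for the new pool.
Since $m/3\ge m/4+1+a$, the second pair and~\eqref{eqn:params} show that
the new scores~$s^3$ are valid.  The other scores remain valid
by~\eqref{eqn:bch} in the main step, and by \eqref{eqn:chains}
and~\eqref{eqn:mass} in the cleaning steps.  Summing~\eqref{eqn:mass}
over~$j$ and using~\eqref{eqn:params} completes~(ii).

For~(iii), all scores exceed $2s$, so by~\eqref{eqn:bch} the main step
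multiplies the contribution of each good position by at most $2s^2$.
The new good positions add at most $am/s^3$, and the cleaning steps add
at most $\sum_j4/(3y_j)\le1$.  Hence $\Phi_t\le2s^2\Phi_{t-1}+am$.

For~(iv), each main step costs at most~$am$.  There are at most
$2\sum_jt/\lambda_j\le t$ cleaning steps, and the logarithms of their
costs sum to at most
$$
2\sum_{j\ge0}\frac t{\lambda_j}\log M_j
\le10t\sum_{j\ge0}(j+1)^{-2}\le17t.
\qedhere
$$
\end{proof}

\subsection{Universal polar coding}

We can now describe the code of Theorem~\ref{thm:main}.  Choose
$\gamma>0$ with $\pi+3\rho+5\gamma<1$, and then a large~$s$ with
$(17+10\log s)/s\le\gamma/2$.  Put
$$
t=\Bigl\lceil\frac{(\rho+\gamma)\log N}s\Bigr\rceil,\qquad
u=\Bigl\lceil\frac{(\pi+\gamma)\log N}s\Bigr\rceil.
$$
Run $t$ levels of the recursion.  Then take $u$ further steps with
$r=a$, in each of which one arbitrary position is selected and every
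position is fed to the BCH kernel.  Each position thereby acquires $a^u$
descendants.

Consider a good position with score $x\ge2su$.  By~\eqref{eqn:bch} and
induction, its descendant along the outputs $c_1,\dots,c_u$ has the
valid score
\begin{equation}
\label{eqn:final}
d_{c_1}\cdots d_{c_u}(x-su)\ge d_{c_1}\cdots d_{c_u}\,x/2.
\end{equation}
Those descendants for which this score is at least $a^u$ will carry
data.

For large~$N$, the product of all the costs is
$$
w\le(2^{17}a^2s^{10})^ta^u\le N^{\pi+2\rho+4\gamma}.
$$
Realize the list by Proposition~\ref{prop:step}, starting from
$K=\lfloor N/w\rfloor\ge N^{\rho+\gamma}$ uses of~$W$.  Freeze every bit
except the data positions in the repetitions of the list, and also
freeze the $N-wK$ channel uses that are left over.

\subsection{Rate}

By Proposition~\ref{prop:invariant}(ii), there are at most $a^t(1-I)+1$
bad positions after level~$t$, and hence at least $a^tI-m-1$ good ones.
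At most $2su\Phi_t$ of these have score below $2su$.  By \eqref{eqn:bch}
and~\eqref{eqn:final}, the reciprocal scores of the descendants of the
others sum to at most $2s^{2u}\Phi_t$.  At most $2s^{2u}\Phi_ta^u$ of
these descendants can therefore have score below~$a^u$.  The fraction of
data positions in the final list is thus at least
$$
I-a^{-t}\bigl(m+1+2su\Phi_t+2s^{2u}\Phi_t\bigr).
$$
Here $a^t\ge N^{\rho+\gamma}$ and
$s^{2u}\Phi_t\le am(2s^2)^{t+u}=O(N^{\gamma/2})$.
By~\eqref{eqn:boundary}, the rest of the frozen bits lower the rate by
at most $(2t+u+1)/K$.  The rate is therefore at least $I-o(N^{-\rho})$,
uniformly in~$I$.

\subsection{Error probability}

If $I(W)=I$, then every data bit has
$Z\le2^{-a^u}\le2^{-N^{\pi+\gamma}}$.  If $I(W)>I$, erasing the output
with a suitable probability gives a channel of symmetric capacity~$I$.
This degrades every output of the transform, so the same bound holds
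for~$W$.  The block error probability over $\cW(I)$ is at most
$N2^{-N^{\pi+\gamma}}\le2^{-N^\pi}$ for large~$N$.

\subsection{Complexity}

The decoder for the transform of Proposition~\ref{prop:step} runs the
decoders of the $rk$ copies side by side.  For each kernel, it requests
the next likelihood ratio from the copies involved, performs SC decoding
of the kernel, and returns the resulting bits to the copies.  Every
kernel either has size at most~$am$, which is a constant, or is a chain,
which is decoded in linear time.  Each of the $O(\log N)$ steps thus
adds $O(1)$ operations per channel use.  The same count applies to
encoding, and this completes the proof of Theorem~\ref{thm:main}.

The construction is explicit apart from the kernels of
Proposition~\ref{prop:kernel}.  These are finite in number, depend only
on~$s$, and can be found by exhaustive search using the finitely many
conditions in Appendix~B.

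\subsection{Unknown channel at the receiver}
\label{sec:unknown}

For a finite output alphabet, training can replace the receiver's
knowledge of the channel without affecting the exponents.

\begin{proposition}
For channels with a fixed finite output alphabet~$\cY$,
Theorem~\ref{thm:main} holds with a decoder that does not know~$W$, and
with $N_0$ depending also on~$|\cY|$.
\end{proposition}

\begin{proof}
Put $n=\lceil N^{1-\rho-\gamma}\rceil\ge w$ and $f=N^{\pi+\gamma/2}$.
Send each input letter $n$ times as training, and in the remaining
channel uses apply the code above for the target $I-N^{-\rho}/2$.  The
rate is still at least $I-N^{-\rho}$.  If $n_{xy}$ counts the outputs~$y$
produced by the letter~$x$, decode as though the channel were
$$
\widehat W(y|x)=(n_{xy}+f)/(n+|\cY|f).
$$
By Bernstein's inequality, all counts satisfy
$|n_{xy}-nW(y|x)|\le\sqrt{2nfW(y|x)}+f$, except with probability
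$4|\cY|e^{-f}$.  In that case $\widehat W(y|x)$ is at least a constant
times $\max\{W(y|x),f/n\}$, and so
$$
\sum_y\frac{(W(y|x)-\widehat W(y|x))^2}{\widehat W(y|x)}
=O(f/n)=O(N^{-2\rho-3\gamma}).
$$
It follows that $I(\widehat W)\ge I-o(N^{-\rho})$, so the bound on $Z$
applies to~$\widehat W$.

Suppose the decoder is given the correct earlier bits.  By induction on
the steps, a data bit and its likelihood ratio depend on at most $w$ of
the pairs $(X_j,Y_j)$.  The Cauchy--Schwarz inequality then bounds the
probability under~$W$ of an error in this bit by
$$
\Bigl(2^{-N^{\pi+\gamma}}\bigl(1+O(f/n)\bigr)^w\Bigr)^{1/2}
\le2^{-N^{\pi+\gamma}/2+O(f)}.
$$
A union bound completes the proof.
\end{proof}

\section{The Cost of Universality}
\label{sec:cost}

Partition the channel uses into groups, apply a kernel to each
group~$g$, and call the resulting bits $V_{g,1},V_{g,2},\dotsc$.  Call a
kernel \emph{nontrivial} if some initial set of its rows spans a space
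that is not spanned by unit vectors.  This is the usual condition for a
kernel to polarize~\cite{KSU}.

Given a transform $U_1^N$, the \emph{head} of~$g$ at time~$i$ is the
first bit $V_{g,c}$ that is not in the span of $U_1^i$.  The bits before
the head are \emph{known}; if there is no head, all bits of the group
are known.  The transform, and any code obtained from it, is
\emph{$\ell$-staged} if the groups and kernels can be chosen so that
\begin{itemize}
\item[(a)] all groups have size at most~$\ell$, and at least $N/\ell$ of
the kernels are nontrivial;
\item[(b)] each $U_i$ is a linear combination of $U_1^{i-1}$ and the
heads at time $i-1$.
\end{itemize}
No limit is placed on the size or complexity of the later processing.
Property~(b) is preserved by any operation that combines the next
undecoded bits of independent blocks.  It therefore holds for polar
codes with arbitrary kernels and for the constructions of~\cite{SW,HU},
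including the one with Reed--Solomon outer codes.  The codes of
Section~\ref{sec:method} are $2a$-staged, with the BCH kernels of
level~$1$ as the nontrivial kernels.

The proof of Theorem~\ref{thm:converse} has three parts.  We first show
that $H(U_1^i\mid Y)$ is nearly the same over the BEC and the BSC.  A
partly decoded group distinguishes the two channels, so only
$O(\delta N)$ groups can be in progress at a time.  An unlucky erasure
pattern on this many groups then stops the decoder.

Let $\varepsilon=1-I$, and let $\cF$ be the set of frozen indices, so
that $|\cF|\le(\varepsilon+\delta)N$.  The positive constants
$c_1,c_2,\dotsc$ depend only on $I$ and~$\ell$.  We may assume that
$\delta$ is below any given constant, since the SC error probability
over the BEC is always at least $\varepsilon^N/2$.  We may also assume
that this error probability is at most $1/4$, since $\delta^3N\ge1$.

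\subsection{The two entropy profiles}

Over an erasure channel, call $i$ \emph{erased} if $U_i$ is not
determined by $Y$ and $U_1^{i-1}$.  The set of erased indices grows with
the erasure pattern and has the same size as the pattern.  If some data
index is erased, the SC decoder fails with probability at least $1/2$.
Let $h_i$ be the probability that $i$ is erased over the BEC of
capacity~$I$.

\begin{proposition}
\label{prop:profiles}
We have $\sum_{i\in\cF}(1-h_i)\le2\delta N$, and for all~$i$
$$
H_{\mathrm{BEC}}(U_1^i\mid Y)-H_{\mathrm{BSC}}(U_1^i\mid Y)
\le c_1\delta N.
$$
\end{proposition}

\begin{proof}
The number of erased data indices is zero with probability at least
$1/2$, and changes by at most one when a single erasure is added.  By
McDiarmid's bounded differences inequality, its mean is at most
$\sqrt N\le\delta N$.  Since $\sum_ih_i=\varepsilon N$, the first claim
follows.  We also obtain
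$$
H_{\mathrm{BEC}}(U_1^i\mid Y)\le|\cF\cap[1,i]|+\sqrt N.
$$

Over the BSC, with crossover probability~$p$, let $G$ be minus the
logarithm of the probability of the noise vector given its syndrome.
Then $\E G=H(X\mid Y,U_\cF)$.  Flipping one noise bit changes $G$ by at
most $2\log\frac{1-p}p$.  The probability that maximum likelihood
decoding succeeds while $G>2$ is at most $1/4$, so $G\le2$ with
probability at least $1/4$.  McDiarmid's inequality gives
$\E G=O(\sqrt N)$.  Hence
\begin{align*}
H_{\mathrm{BSC}}(U_1^i\mid Y)
&=\varepsilon N-H(X\mid Y,U_1^i)\\
&\ge\varepsilon N-|\cF\cap(i,N]|-\E G\\
&\ge|\cF\cap[1,i]|-\delta N-O(\sqrt N).
\qedhere
\end{align*}
\end{proof}

\subsection{Groups in progress}

For a vector $\mathbf p=(p_{g,c})$, let $F_i(\mathbf p)$ be the entropy
of $U_1^i$ when each $V_{g,c}$ is observed through an independent BEC
with erasure probability $p_{g,c}$.  This is the expected rank of a
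random set of columns of a fixed matrix.  Since rank is submodular,
$F_i$ is concave along nonnegative directions.  Also, $F_i-F_{i-1}$ is
the probability that $U_i$ is undetermined, and so is nondecreasing
in~$\mathbf p$.

By~(b), the span of $U_1^i$ is generated by the known bits together with
some combinations of the heads at time~$i$.  Therefore
\begin{equation}
\label{eqn:split}
F_i(\mathbf p)=\sum_{V_{g,c}\text{ known}}p_{g,c}+\phi_i(\mathbf p),
\end{equation}
where $\phi_i$ depends only on the entries of $\mathbf p$ at the heads.
Now send each group over some actual channel, and let $p_{g,c}$ be the
entropy of the $c$th output of its kernel.  Given the known bits, the
heads see independent channels, so Lemma~\ref{lem:extremal} yields
\begin{equation}
\label{eqn:erasurize}
H(U_1^i\mid Y)\le F_i(\mathbf p).
\end{equation}
Equality holds if all groups are sent over BECs, because the outputs of
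the kernels are then BECs.

Let $\mathbf e$ and $\mathbf b$ be these entropy vectors for the BEC and
the BSC of capacity~$I$.  Within each group, the partial sums of
$e_{g,c}-b_{g,c}$ are nonnegative by Lemma~\ref{lem:extremal}, and the
full sum is zero.  If the kernel is nontrivial, the terms are not all
zero.  To see this, take the first row that violates triviality.  It
amounts to a parity of $v\ge2$ bits that are not yet known.  This parity
has capacity $I^v$ over the BEC, and strictly larger capacity over the
BSC by the strict convexity in Mrs.\ Gerber's lemma (Appendix~A).

Each nontrivial group thus has an index~$c$ with
\begin{equation}
\label{eqn:pivot}
0<\kappa_g:=b_{g,c}-e_{g,c}\le\sum_{c'<c}(e_{g,c'}-b_{g,c'}).
\end{equation}
Fix one such index, and call $V_{g,c}$ the \emph{pivot} of~$g$.  There
are finitely many kernels, so $\kappa_g\ge c_2$.  Let $t_g\ge1$ be the
first time at which the pivot is the head or is known.  For a set $\cQ$
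of nontrivial groups, let $\mathbf v_\cQ$ be the vector that equals
$\kappa_g$ at the pivot of each $g\in\cQ$ and is zero elsewhere.

\begin{proposition}
\label{prop:progress}
Let $\theta\in[0,1]$.  If $i\le t_g$ for all $g\in\cQ$, then
$F_i(\mathbf e+\theta\mathbf v_\cQ)=F_i(\mathbf e)$.  If $i\ge t_g$ for
all $g\in\cQ$, then
$$
F_i(\mathbf e+\theta\mathbf v_\cQ)\ge
F_i(\mathbf e)+\theta\bigl(c_2|\cQ|-c_1\delta N\bigr).
$$
\end{proposition}

\begin{proof}
In the first case $U_1^i$ does not involve the pivots of $\cQ$, by~(b).
In the second case, let $\cQ'$ consist of the groups in $\cQ$ whose
pivot is the head at time~$i$.  Send these groups over the BSC and all
others over the BEC, and let $\mathbf p$ be the resulting entropy
vector.  By \eqref{eqn:erasurize}, Lemma~\ref{lem:extremal} and
Proposition~\ref{prop:profiles},
$$
F_i(\mathbf p)\ge H_{\mathrm{BSC}}(U_1^i\mid Y)
\ge F_i(\mathbf e)-c_1\delta N.
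$$
On the other hand, \eqref{eqn:split} and~\eqref{eqn:pivot} give
$$
F_i(\mathbf p)\le F_i(\mathbf e+\mathbf v_{\cQ'})
-\sum_{g\in\cQ'}\kappa_g
=F_i(\mathbf e+\mathbf v_\cQ)-\sum_{g\in\cQ}\kappa_g,
$$
where the equality holds because the pivots of $\cQ\setminus\cQ'$ are
known.  This proves the claim for $\theta=1$, and concavity gives the
rest.
\end{proof}

\subsection{Error probability}

Put $q=\lceil2c_1\delta N/c_2\rceil$.  Sort the nontrivial groups
by~$t_g$, and form consecutive batches of size~$q$.  As $\delta$ is
small, there are at least $N/(2\ell q)$ full batches.  The intervals
$J=(\min_\cQ t_g,\max_\cQ t_g]$ of different batches~$\cQ$ are disjoint.
By Proposition~\ref{prop:profiles}, some batch satisfies
\begin{equation}
\label{eqn:window}
\sum_{i\in J\cap\cF}(1-h_i)\le4\ell\delta q.
\end{equation}

Raise the erasure probability from $\varepsilon$ to $\varepsilon+\tau$
on the groups of this batch only, and use primes for the new channel.
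Each $e_{g,c}$ is the probability of a nonconstant increasing event, and
so is a polynomial in $\varepsilon$ with positive derivative on $(0,1)$.
For small~$\tau$, the new entropy vector is therefore at least
$\mathbf e+\theta\mathbf v_\cQ$, where $\theta=c_3\tau$.  Choose
$\tau=10\ell\delta/(c_2c_3)$.  The monotonicity of $F_i-F_{i-1}$ and
Proposition~\ref{prop:progress} give
$$
\sum_{i\in J}(h_i'-h_i)\ge\theta c_2q/2=5\ell\delta q.
$$
By~\eqref{eqn:window}, the frozen indices account for at most
$4\ell\delta q$ of this increase.  If $D$ and $D'$ count the erased data
indices in~$J$ over the two channels, then $\E D'-\E D\ge\ell\delta q$.

Couple the channels so that the new erasure pattern contains the old
one, and let $\Lambda$ be the number of added erasures.  Then
$D'-D\le\Lambda\,\mathbf 1\{D'\ge1\}$.  Moreover, $\Lambda$ is binomial
with at most $\ell q$ trials and success probability~$\tau$.  Since
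$\delta q\ge2c_1/c_2$, we have $\E\Lambda^2=O(\delta^2q^2)$.  The
Cauchy--Schwarz inequality now gives
$$
\Pr(D'\ge1)\ge\frac{(\ell\delta q)^2}{\E\Lambda^2}\ge c_4.
$$
The two channels differ in at most $\ell q$ coordinates.  A second
application of the same inequality, to their likelihood ratio, gives
$$
c_4^2\le\Pr(D\ge1)
\Bigl(1+\frac{\tau^2}{\varepsilon(1-\varepsilon)}\Bigr)^{\ell q}
\le\Pr(D\ge1)\exp(c_5\delta^3N).
$$
The SC error probability is at least $\Pr(D\ge1)/2$.  Since
$\delta^3N\ge1$, Theorem~\ref{thm:converse} follows.

\section{Discussion}

\c Sa\c so\u glu and Wang suggested that interleaving slow and fast
polarization might shorten universal codes~\cite{SW}.  The main step
above does both at once, since the $m$ shifted teams that align the
channels also serve as independent samples that polarize them.  The two
theorems explain the resulting exponent.  About $\delta^{-2}$ channel
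uses must be in progress together for the noise to average out, and
universality allows only a fraction $O(\delta)$ of the block to be in
progress.  A similar balance between fluctuations and boundary loss lies
behind the heuristic for spatially coupled codes in~\cite{MHU}.

Theorem~\ref{thm:converse} is a statement about staged SC decoding, and
some such restriction is necessary.  By Lemma~\ref{lem:extremal}, a
linear code with small equivocation over the BSC has small equivocation
over every channel of the same capacity.  Random linear codes thus
attain $\pi+2\rho<1$ universally if complexity is ignored.  We do not
know whether a polynomial-time decoder outside the staged class can
improve on the exponent~$3$ over all of~$\cW(I)$.  The boundary
$\pi+3\rho=1$ is also left open.  Finally, the kernels used here are
extremely large, and the construction is not proposed for practical
blocklengths.

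\section{Appendix A: Extremal channels}

We prove Lemma~\ref{lem:extremal}.  Add an independent uniform bit to
each input and reveal it to the receiver.  This changes neither $H(W_j)$
nor $H(AX\mid Y)$, and it makes each channel equivalent to a BSC whose
crossover probability~$p$ is random and known to the receiver.  If the
input to such a channel equals~$1$ with probability~$q$, the mutual
information is $\E[h(q*p)-h(p)]$, where $q*p=q(1-p)+(1-q)p$.

Mrs.\ Gerber's lemma~\cite{WZ} states that $x\mapsto h(q*h^{-1}(x))$ is
convex on $[0,1]$, and strictly so for $0<q<1/2$.  Given $\E h(p)$, the
mutual information is therefore smallest when $p$ is constant (the BSC)
and largest when $p\in\{0,1/2\}$ (the BEC), for every~$q$.

Let $Y_{\sim j}$ denote all outputs except the $j$th.  Then
$$
H(AX\mid Y)=\sum_iH(W_i)-H(X\mid AX)+I(X;Y_{\sim j}\mid AX)
+I(X_j;Y_j\mid Y_{\sim j},AX).
$$
Once $H(W_j)$ is fixed, only the last term depends on~$W_j$.  That term
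is an average of mutual informations of the kind just considered.
Replacing the channels one at a time proves the lemma.\hfill$\square$

\section{Appendix B: Universal kernels}

We first study a random kernel over a fixed collection of BSCs.

\begin{lemma}
\label{lem:random}
Consider $L\le am$ BSCs with total entropy~$S$, each having entropy
either $0$ or at least $1/(am)$.  Feed them to a uniformly random kernel,
and let $h_i$ be its output entropies.  Let $\Gamma\ge\Delta$, and let
$d\ge1$ be an integer.  With probability at least
$1-2(am2^{-\Gamma/2})^d$,
$$
\sum_{i\le S-2\Gamma}(1-h_i)\le d-1+\eta
\qquad\text{and}\qquad
\sum_{i\ge S+2\Gamma+1}h_i\le d-1+\eta.
$$
\end{lemma}

\begin{proof}
Let $E$ be the noise vector and $P$ its law.  Let $A_i$ be the $i$th row
of the kernel and $A_{<i}$ the matrix of the earlier rows, so that
$h_i=H(A_iE\mid A_{<i}E)$.  Every nonzero crossover probability is at
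least $(2am)^{-2}\ge2^{-5s}$.  By Hoeffding's inequality, the set
$\cT=\{e:|\log P(e)+S|\le\Delta\}$ has probability at least $1-\zeta$,
where $\zeta=2\exp(-2s^4/25)$.

Let $i\le S-2\Gamma$, and define
$$
\alpha_i=\sum_z\Bigl|\sum_{e\in\cT:\,A_{<i}e=z}P(e)(-1)^{A_ie}\Bigr|.
$$
The $i$th output has $1-h_i\le T\le\zeta+\alpha_i$.  By the
Cauchy--Schwarz inequality,
$$
\alpha_i^2\le2^{i-1}
\sum_{\substack{e,e'\in\cT\\A_{<i}(e+e')=0}}
P(e)P(e')(-1)^{A_i(e+e')}.
$$
Given $A_{<i}$, the row $A_i$ is uniform outside the row space of
$A_{<i}$.  If $v\ne0$ and $A_{<i}v=0$, then $(-1)^{xv}$ equals~$1$ for
$x$ in that row space and sums to zero over all~$x$.  The terms with
$e\ne e'$ thus have nonpositive conditional mean, and
$$
\E[\alpha_i^2\mid A_{<i}]\le2^{i-1-S+\Delta}\le2^{-\Gamma}.
$$
Call $i$ exceptional if $\alpha_i>2^{-\Gamma/4}$.  Given the earlier
rows, this has probability at most $2^{-\Gamma/2}$.  Hence the
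probability of $d$ or more exceptional indices is at most
$(am2^{-\Gamma/2})^d$.  The other indices contribute at most
$am(\zeta+2^{-\Gamma/4})\le\eta$ to the first sum.

Now let $i\ge S+2\Gamma+1$, and let $C_i$ be the null space of the first
$i$ rows.  Given $C_i,C_{i+1},\dotsc$, we have
$C_{i-1}=C_i\cup(g+C_i)$ with $g$ uniform outside~$C_i$.  Knowing
$A_{<i}E$ leaves two candidates for the coset of~$C_i$ that
contains~$E$.  Guess one that meets~$\cT$.  The guess is wrong with
probability at most $\zeta+\beta_i$, where $\beta_i$ is the probability
over~$E$ that $E+g+C_i$ meets~$\cT$.  Furthermore,
$$
\E[\beta_i\mid C_i,C_{i+1},\dotsc]
\le\frac{|\cT|\,|C_i|}{2^L-|C_i|}
\le2^{S+\Delta+1-i}\le2^{-\Gamma}.
$$
Call $i$ exceptional if $\beta_i>2^{-\Gamma/2}$.  Revealing the null
spaces in order of decreasing index bounds the number of exceptional
indices as before.  By Fano's inequality, the other indices contribute
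at most $2am(\zeta+2^{-\Gamma/2})^{1/2}\le\eta$ to the second sum.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:kernel}]
For every~$n$ we have
$$
\sum_{i\le n}(1-h_i)=n-H(U_1^n\mid Y),\qquad
\sum_{i>n}h_i=S-H(U_1^n\mid Y).
$$
By Lemma~\ref{lem:extremal}, it suffices to consider BSCs.  For these,
the first sum can only grow when the entropies $H(W_j)$ are lowered, and
the second can only grow when they are raised.  We may therefore round
the entropies down for the first sum and up for the second.  We show
that a random kernel works for all rounded vectors at once.

For the pair $(3\Delta,s^4)$, round to multiples of $1/(am)$.  This
changes $S$ by at most~$1$, so it suffices that the conclusion of
Lemma~\ref{lem:random} hold at all grid points with $\Gamma=\Delta$ and
$d=s^4$.  There are at most $(am+1)^m=2^{O(as^{11})}$ grid points.  Each
fails with probability at most $2^{-as^{12}/2+O(s^5)}$.

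For the pair $(m/4+1,\eta)$, use the coarser grid of multiples of
$1/(20a)$.  Record the integer $\lfloor20aI(W_j)\rfloor$ for $j\in P_1$,
and the integer $\lfloor20aH(W_j)\rfloor$ for all other~$j$.  These
integers confine the entropy vector to a box of side $1/(20a)$.  Round
to its lowest and highest corners within $[0,1]^k$.  This changes $S$ by
at most $m/20$, so it suffices that the conclusion of
Lemma~\ref{lem:random} hold at these corners with $\Gamma=m/10$ and
$d=1$.  By~\eqref{eqn:tame}, the integers recorded on each of $P_1$ and
$P_0$ sum to at most $20as^4$.  The number of boxes is thus at most
$$
(20a+1)^{10\Delta}(m+1)^{40as^4}=2^{O(as^9)}.
$$
Each corner fails with probability at most $2^{-as^{10}/20+O(s)}$.

The total probability of failure tends to zero as $s$ grows, uniformly
in $k$ and the partition.  Hence the required kernel exists.
\end{proof}

\end{document}
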